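\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sub}{\subseteq}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title{Choosing between incompatible ideals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set \emph{chooses} between two ideals if it belongs to exactly one of them. Brian and Larson proved that for each $n$ there is a least number $I(n)$ such that, among any $I(n)$ pairs of incompatible ideals on a set, there are $n$ pairs between which a single set chooses, and that
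$$\textstyle \frac12 n\log_2 n-O(n)\,<\,I(n)\,<\,n\ln n+O(n).$$

We prove their theorem, with slightly better bounds, in about a page. The upper bound comes from cutting the underlying set into finitely many cells and deleting them one at a time. The lower bound comes from gluing two examples together.

Two further short arguments show that $I(n)=\frac12 n\log_2 n+O(n)$ and that $I(7)=14$. The latter answers a question of Brian and Larson.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ideal} on a set $X$ we mean a family of subsets of $X$ that
\begin{itemize}
\item[$\circ$] contains all the finite subsets of $X$, and
\item[$\circ$] is closed under finite unions and under passing to subsets.
\end{itemize}
It is \emph{proper} if it does not contain $X$. Call $\I$ and $\J$ \emph{incompatible} if both are proper and some $W\in\I$ satisfies $X\setminus W\in\J$. A set $A\sub X$ \emph{chooses} between $\I$ and $\J$ if it lies in exactly one of them.

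The set $W$ above chooses between $\I$ and $\J$, so one choice can always be made. Brian and Larson \cite{BL} asked how many can be made at once. Let $I(n)$ be the least $k$ such that, for every list of $k$ pairs of incompatible ideals on a common set, some set chooses between at least $n$ of the pairs. As in \cite{BL}, a pair may occur in the list more than once. We have just seen that $I(1)=1$.

\begin{maintheorem}
For every $n\ge1$ the number $I(n+1)$ exists, and
$$\tfrac12\left(n\log_2 n+n+1\right)\,\le\,k_n\,\le\,I(n+1)-1\,\le\,\sum_{t=1}^n\floor{\frac nt},$$
where $k_1=1$ and $k_n=\lfloor n/2\rfloor+k_{\lfloor n/2\rfloor}+k_{\lceil n/2\rceil}$ for $n>1$.
\end{maintheorem}

Brian and Larson proved this with $\frac12(n\log_2 n-n+1)$ on the far left and $\sum_{t=1}^n n/t$ on the far right, so their bounds follow from ours. They first show that the problem is equivalent to one about families of partial functions. For the upper bound they pass from there to hypergraphs, derive $n$ inequalities on the numbers of vertices of each degree, and combine these using binomial identities. For the lower bound they build partial functions from the branches of certain trees.

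Our proof deals with the ideals themselves and quotes no earlier result. Section~\ref{sec:upper} obtains existence and the upper bound together, by repeated use of the pigeonhole principle. Section~\ref{sec:lower} obtains the lower bound.

Several ingredients come from \cite{BL}: the division of $X$ into cells, the idea of counting what is covered exactly once, and the examples behind the lower bound, which we only describe and verify more briefly. Logarithmic bounds for covering points exactly once are also known from radio broadcasting \cite{CW,APPS} and from the unique coverage problem \cite{DFHS}, and harmonic sums are familiar from the analysis of greedy set cover \cite{Lovasz}. We claim no priority for greedy deletion as a technique; our observation is that it is all the upper bound requires.

The hypergraph function $H(n)$ of \cite{BL}, which satisfies $I(n+1)\le H(n)+1$, has received recent attention. A construction found by GPT-5.4 Pro, prompted by Barreto and Price, combines with the upper bound of \cite{BL} to give $H(n)\sim n\ln n$; see \cite{Epoch}. That construction concerns hypergraphs and gives no lower bound for $I(n)$. In fact the two functions grow differently, as we show in Section~\ref{sec:gap}, which is not needed for the Main Theorem:

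\begin{theorem*}
$I(n)=\frac12 n\log_2 n+O(n)$. Moreover, $I(n+1)=k_n+1$ for $1\le n\le 9$.
\end{theorem*}

\section{Deleting cells: an upper bound for $I(n)$}\label{sec:upper}

This section shows that $I(n)$ exists and bounds it from above. It is convenient to measure the longest lists that allow few choices.

\begin{definition}
A finite list $(\I_1,\J_1),\dots,(\I_k,\J_k)$ of pairs of incompatible ideals on a set $X$ is \emph{$n$-bounded} if no $A\sub X$ chooses between $\I_\ell$ and $\J_\ell$ for more than $n$ indices $\ell$. Let $K(n)$ be the supremum of the lengths of $n$-bounded lists.
\end{definition}

Sublists of $n$-bounded lists are $n$-bounded. So if $K(n)$ is finite, then $I(n+1)$ exists and equals $K(n)+1$.

\begin{theorem}\label{thm:upper}
$K(n)\le\sum_{t=1}^n\floor{n/t}$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Let $(\I_1,\J_1),\dots,(\I_k,\J_k)$ be an $n$-bounded list on $X$, and fix $W_\ell\in\I_\ell$ with $X\setminus W_\ell\in\J_\ell$. The sets $W_1,\dots,W_k$ cut $X$ into finitely many \emph{cells}, each of which lies inside $W_\ell$ or inside $X\setminus W_\ell$ for every $\ell$. Thus every cell belongs to at least one of $\I_\ell$ and $\J_\ell$. Say that it \emph{covers} $\ell$ if it belongs to only one. Then:
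\begin{itemize}
\item[(a)] Every index $\ell$ is covered by some cell. Indeed $X\notin\I_\ell$, so some cell is not in $\I_\ell$.
\item[(b)] If exactly one member of a family of cells covers $\ell$, then the union of the family chooses between $\I_\ell$ and $\J_\ell$. Indeed the other members lie in $\I_\ell\cap\J_\ell$, so adding them affects membership in neither ideal.
\end{itemize}

Now delete the cells one at a time. When $t$ cells remain, (b) shows that at most $n$ indices are covered by exactly one of them. So one of these $t$ cells is the sole remaining cover of at most $\floor{n/t}$ indices. Delete that cell; at most $\floor{n/t}$ indices cease to be covered.

By (a), all $k$ indices are covered at the start, and none is covered at the end. Hence $k\le\sum_{t\ge1}\floor{n/t}$, and the terms with $t>n$ vanish.
\end{proof}

Read with hyperedges for cells and vertices for indices, the same deletion gives $H(n)\le\sum_{t=1}^n\floor{n/t}$. This includes the bound $H(5)\le10$, which takes a separate case analysis in \cite[Theorem 4.6]{BL}.

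\section{Gluing lists: a lower bound for $I(n)$}\label{sec:lower}

We turn to the construction of long $n$-bounded lists. The next lemma replaces the trees and partial functions of \cite[Lemma 4.2]{BL}.

\begin{lemma}\label{lem:glue}
$K(1)\ge1$, and $K(a+b)\ge a+K(a)+K(b)$ whenever $1\le a\le b$.
\end{lemma}

\begin{proof}
For disjoint infinite sets $Y$ and $Z$, the ideals
$$\{A\sub Y\cup Z: A\cap Y\text{ is finite}\}\quad\text{and}\quad\{A\sub Y\cup Z: A\cap Z\text{ is finite}\}$$
are incompatible. Call them the \emph{new pair}. By itself this pair is a $1$-bounded list, so $K(n)\ge1$ for all $n\ge1$.

Take a longest $a$-bounded list on a set $Y$ and a longest $b$-bounded list on a disjoint set $Z$. Both sets carry proper ideals, so both are infinite. Transfer each ideal $\I$ of the first list to $Y\cup Z$ as $\{A: A\cap Y\in\I\}$, and do likewise for the second list. The pairs remain incompatible. Join the two lists and append $a$ copies of the new pair.

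Let $A\sub Y\cup Z$. If $A$ does not choose between the new pair, it makes at most $a+b$ choices. If it does, then one of $A\cap Y$ and $A\cap Z$ is finite, so $A$ makes no choices in the corresponding list, and at most $a+\max\{a,b\}=a+b$ in all. The joined list is therefore $(a+b)$-bounded.
\end{proof}

\begin{theorem}\label{thm:lower}
$K(n)\ge k_n\ge\frac12(n\log_2 n+n+1)$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Both inequalities hold for $n=1$. For $n>1$, put $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, and use induction. Lemma~\ref{lem:glue} gives $K(n)\ge a+k_a+k_b=k_n$. As in \cite[Theorem 4.3]{BL}, the convexity of $x\log_2x$ gives
\begin{align*}
2k_n&\,\ge\,(n-1)+(a\log_2a+a+1)+(b\log_2b+b+1)\\
&\,\ge\,n\log_2\tfrac n2+2n+1\,=\,n\log_2n+n+1.\qedhere
\end{align*}
\end{proof}

Since $I(n+1)=K(n)+1$, Theorems~\ref{thm:upper} and \ref{thm:lower} prove the Main Theorem.

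\section{Closing the gap}\label{sec:gap}

So far we have not asked \emph{which} of $\I_\ell$ and $\J_\ell$ a covering cell belongs to. Keeping track of this shows that the lower bound has the correct leading term. We sample cells at a sequence of densities that roughly halve, as in the decay method of Bar-Yehuda, Goldreich and Itai \cite{BGI}.

\begin{theorem}\label{thm:sharp}
$K(n)<\frac12n\log_2n+3n$ for every $n\ge1$. Consequently $I(n)=\frac12n\log_2n+O(n)$.
\end{theorem}

\begin{proof}
Take an $n$-bounded list of length $k$, and form its cells as in Theorem~\ref{thm:upper}. Let $\G$ be a minimal family of cells whose union lies in none of the $2k$ ideals. Let $a_\ell\ge1$ and $b_\ell\ge1$ count the members of $\G$ that are not in $\I_\ell$ and not in $\J_\ell$, respectively, and put
$$F(q)\,=\,\sum_{\ell=1}^k\left(q^{a_\ell}+q^{b_\ell}\right).$$

\begin{claim}
$F(q)-F(q^2)\le n$ for $0\le q\le1$.
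\end{claim}

\begin{proof}[Proof of claim]
Discard each member of $\G$ independently with probability $q$, and let $A$ be the union of the rest. The events $A\in\I_\ell$ and $A\in\J_\ell$ have probabilities $x=q^{a_\ell}$ and $y=q^{b_\ell}$. They are independent, because no cell lies outside both ideals. So $A$ chooses between $\I_\ell$ and $\J_\ell$ with probability
$$x+y-2xy\,\ge\,(x-x^2)+(y-y^2).$$
Sum over $\ell$, noting that the expected number of choices is at most $n$.
\end{proof}

All exponents in $F$ are positive, so $F(\frac14)\le\frac12F(\frac12)$, and the claim gives $F(\frac12)\le2n$. By minimality, each member of $\G$ is the only member outside one of the $2k$ ideals, and so accounts for its own term $\frac12$ in $F(\frac12)$. Hence $|\G|\le4n$. A single cell covers at most $n$ indices, so $\sum_\ell(a_\ell+b_\ell)\le4n^2$.

Let $r=\lceil\log_2n\rceil$ and $q=2^{-1/2^r}$. Squaring $q$ a total of $r$ times gives $\frac12$, so $r$ applications of the claim yield $F(q)\le(r+2)n$. On the other hand $1-q\le(\ln2)/2^r\le(\ln 2)/n$, so Bernoulli's inequality gives
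$$2k-F(q)\,\le\,(1-q)\sum_{\ell=1}^k(a_\ell+b_\ell)\,\le\,4n\ln2\,<\,3n.$$
Thus $2k<(r+5)n<n\log_2n+6n$. The last assertion of the theorem follows from this and Theorem~\ref{thm:lower}.
\end{proof}

The same information settles some small cases. The values of $I(n)$ for $n\le6$ were found in \cite[Theorem 4.6]{BL}, where it was left open whether $I(7)$ is $14$ or $15$.

\begin{theorem}\label{thm:ten}
The values of $I(1),\dots,I(10)$ are
$$1,\ 2,\ 4,\ 6,\ 9,\ 11,\ 14,\ 17,\ 21,\ 23.$$
\end{theorem}

\begin{proof}
We know that $I(1)=1$, and the two bounds on $K(n)=I(n+1)-1$ in the Main Theorem begin as follows:
$$\begin{array}{c|ccccccccc}
n&1&2&3&4&5&6&7&8&9\\ \hline
k_n&1&3&5&8&10&13&16&20&22\\
\sum_t\floor{n/t}&1&3&5&8&10&14&16&20&23
\end{array}$$
Only $n=6$ and $n=9$ need more work.

\begin{claim}
In an $n$-bounded list, any three cells cover at most $7n/4$ indices.
\end{claim}

\begin{proof}[Proof of claim]
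The three cells have seven nonempty unions, which together make at most $7n$ choices. So it suffices to show that if one of the cells covers $\ell$, then at least four of the unions choose between $\I_\ell$ and $\J_\ell$.

If all three cells lie in $\I_\ell$, or all three lie in $\J_\ell$, take the four unions containing a fixed cell that covers $\ell$. Otherwise each of the two ideals omits at least one of the cells, and no cell is omitted by both. So one of the ideals omits exactly one cell $C$. Adding $C$ to a union of the other cells changes membership in that ideal only. Hence exactly four of the eight unions choose, and the empty union is not among them.
\end{proof}

Run the deletion in Theorem~\ref{thm:upper} until three cells remain, and then apply the claim. (If there are fewer than three cells to begin with, the deletion already gives $k\le3n/2$.) We obtain
$$K(n)\,\le\,\floor{\frac{7n}4}+\sum_{t\ge4}\floor{\frac nt}.$$
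The right-hand side is $13$ for $n=6$ and $22$ for $n=9$.
\end{proof}

Since $H(6)=14$ by \cite[Theorem 4.6]{BL}, the value $I(7)=14$ shows that the inequality $I(n+1)\le H(n)+1$ can be strict, as Brian and Larson suspected. They also suspected that $I(n+1)\ge k_n+1$ can be strict, and this we leave open. The first case our bounds do not decide is $26\le I(11)\le27$.

\begin{thebibliography}{9}

\bibitem{APPS}
S. Attali, M. Parter, D. Peleg, and S. Solomon, \emph{Wireless expanders}, arXiv:1802.07177 (2018).

\bibitem{BGI}
R. Bar-Yehuda, O. Goldreich, and A. Itai, \emph{On the time-complexity of broadcast in multi-hop radio networks: an exponential gap between determinism and randomization}, J. Comput. System Sci. \textbf{45} (1992), 104--126.

\bibitem{BL}
W. Brian and P. B. Larson, \emph{Choosing between incompatible ideals}, European J. Combin. \textbf{96} (2021), 103349. Statement numbers refer to arXiv:1908.10914.

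\bibitem{CW}
I. Chlamtac and O. Weinstein, \emph{The wave expansion approach to broadcasting in multihop radio networks}, IEEE Trans. Commun. \textbf{39} (1991), 426--433.

\bibitem{DFHS}
E. D. Demaine, U. Feige, M. Hajiaghayi, and M. R. Salavatipour, \emph{Combination can be hard: approximability of the unique coverage problem}, SIAM J. Comput. \textbf{38} (2008), 1464--1483.

\bibitem{Epoch}
Epoch AI, \emph{A Ramsey-style problem on hypergraphs}, FrontierMath Open Problems (2026), \url{https://epoch.ai/frontiermath/open-problems/ramsey-hypergraphs}. Lean formalization of the lower bounds: \url{https://reservoir.lean-lang.org/@math-inc/FrontierMathOpenHypergraphs}.

\bibitem{Lovasz}
L. Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975), 383--390.

\end{thebibliography}

\end{document}
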